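\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\co}{\overline{\mathrm{co}}\,}
\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}

\begin{document}

\title{A short proof of the inaccuracy rate bounds for distributed inference over random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bajovi\'c showed that, when consensus+innovations inference runs over an i.i.d.\ random network, the large deviations rates of every node lie between two convex envelopes. Each envelope joins the rate function of a fusion center to that of an isolated group of nodes. We give a short, self-contained proof of this theorem in its full generality. The upper bound comes from an inequality for a single averaging step. The lower bound comes from one change of measure and Chebyshev's inequality. Neither part requires an estimate of how fast products of random matrices approach consensus.
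\end{abstract}

\section{Introduction}
\label{sec-intro}

\IEEEPARstart{L}{arge} deviations theory grades an estimator by its \emph{inaccuracy rate}, the exponent with which the probability of a given error decays as data accumulate~\cite{Bahadur}. For the sample mean of one i.i.d.\ stream, Cram\'er's theorem expresses this exponent through a rate function $I$. A fusion center that pools $N$ such streams has rate function $NI$. In distributed inference, each stream belongs to a node that can only average its estimate with those of its neighbors. If links fail at random, a group of nodes may be cut off for a long time. An error then requires fewer atypical observations, but the outage has an exponential cost of its own.

This tradeoff was studied for distributed detection in~\cite{Gaussian}, with Gaussian data, and in~\cite{NonGaussian}, with general data. Reference~\cite{Consensus} computes the network parameter that governs it, the rate of consensus $\mathcal J$. Reference~\cite{Directed} shows that the rates lie between $I$ and $NI$ for arbitrary stochastic weights that are independent of the data. For social learning, large deviations are treated in~\cite{Lalitha} on static networks and in~\cite{Inan} for agents who copy a random neighbor.

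The work closest to ours is that of Bajovi\'c~\cite{Bajovic}, which builds on the thesis~\cite{Thesis}. Its main result, Theorem~\ref{thm-main} below, bounds the rates of each node on both sides by convex envelopes. It yields the large deviations principle for several classes of nodes, and it applies to social learning. We know of no proof that takes a different route from the one given there.

\mypar{Contributions} We give a simpler proof of this theorem.

The upper bound in~\cite{Bajovic} repeats the argument of~\cite[Theorem~5]{NonGaussian}, which uses a tail estimate for products of the weight matrices, and it takes exponential tightness from~\cite{Directed}. To make the bound explicit, one also needs the main theorem of~\cite{Consensus}. We look at one averaging step instead. The step either decreases the squared norm of the vector of weights or leaves that vector fixed, and it can fix a nonuniform vector only if the network is disconnected. The total decrease over all steps is at most one, so we may penalize decreases arbitrarily heavily at the price of a constant factor. This gives the bound directly in its explicit form.

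The lower bound in~\cite{Bajovic} conditions on a period of isolation and on two windows in which the matrix products nearly reach consensus. It estimates the probability of that event, computes a limiting conditional log-moment generating function, and applies the G\"artner--Ellis and minimax theorems. We use only the period of isolation. If all the observations that a node averages at a given time are tilted to the same mean, then their average has that mean whatever the weights are. Mixing is therefore irrelevant, and the cost of the tilt is already a point on a chord of the convex envelope.

Several ingredients are borrowed. The isolation scenario is from~\cite{Bajovic}. Conditioning on the matrices and the inequality in~\eqref{eq-F} are from~\cite{NonGaussian,Directed}, and~\cite{Directed} already obtains the lower bound with rate $NI$ without mixing. The squared norm is a classical Lyapunov function for averaging; see, e.g.,~\cite{Consensus,Touri}. Bounding exponential moments of a Markov chain with a test function goes back to Donsker and Varadhan~\cite{DV}, and our compactness step is the argument of Dini's theorem. Tilting and finite covers are the usual tools for Cram\'er's theorem~\cite{DZ}, and Lemma~\ref{lem-prox} uses Moreau's proximal point~\cite{Moreau}.

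\mypar{Notation} We write $v(j)$ for the $j$-th entry of a vector $v$, $e_j$ for a canonical basis vector, and $1_C$ for the indicator of $C$. The probability simplex in $\R^N$ is $\Delta$, its center is $u=(1/N,\ldots,1/N)^\top$, and $J$ is the $N\times N$ matrix with all columns equal to $u$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. A set $D$ has closure $\overline D$ and interior $D^{\mathrm o}$. We put $|\log 0|=+\infty$.

\mypar{Paper organization} Sections~\ref{sec-model} and~\ref{sec-metric} set up the model and the large deviations quantities. The theorem is stated in Section~\ref{sec-main} and proved in Section~\ref{sec-proof}, and Section~\ref{sec-concl} concludes. The appendix contains a by-product that the proof does not use.

\section{System model}
\label{sec-model}

\mypar{Communication model} At time $t$, the nodes in $V=\{1,\ldots,N\}$ communicate with weights given by a random $N\times N$ matrix $W_t$. The topology $G_t$ is the graph on $V$ in which distinct nodes $j,l$ are adjacent when $[W_t]_{jl}>0$.

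\mypar{Consensus based distributed estimation} Node $j$ observes $Z_{j,t}\in\R^d$ at time $t$. Starting from $X_{j,0}=0$, the states evolve by
\[
X_{i,t}=\sum_{j\in V}[W_t]_{ij}\Big(\frac{t-1}{t}X_{j,t-1}+\frac1t Z_{j,t}\Big),
\]
so that
\begin{equation}
\label{eq-state}
X_{i,t}=\frac1t\sum_{s=1}^t\sum_{j\in V}[W_t\cdots W_s]_{ij}\,Z_{j,s}.
\end{equation}

\begin{assumption}
\label{ass-model}
The vectors $Z_{j,t}$, $j\in V$, $t\ge1$, are i.i.d.\ with law $\mu$. The matrices $W_t$ are i.i.d., symmetric and stochastic, and have positive diagonal entries. The two families are independent.
\end{assumption}

Reference~\cite{Bajovic} also requires the network to be connected on average. We will not need this.

\subsection{Probabilistic rate of consensus $\mathcal J$}

\mypar{Components in union graphs} For a collection $\mathcal H$ of graphs on $V$, put $p_{\mathcal H}=\Prob(G_1\in\mathcal H)$. Let $C_{i,\mathcal H}$ be the connected component of $i$ in the union of the graphs in $\mathcal H$.

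Say that a matrix $W$ \emph{isolates} $C\subseteq V$ if $W_{jl}=0$ for all $j\in C$, $l\notin C$. Thus $W_t$ isolates $C_{i,\mathcal H}$ whenever $G_t\in\mathcal H$. Define
\[
q=\max_{\emptyset\ne C\subsetneq V}\Prob(W_1\text{ isolates }C),
\]
with $q=0$ if $N=1$. Equivalently, $q$ is the largest $p_{\mathcal H}$ among collections whose union is disconnected.

\mypar{Rate of consensus} As in~\cite{Bajovic}, let
\[
\mathcal J=-\limsup_{t\to\infty}\frac1t\log\Prob\big(\|W_t\cdots W_1-J\|>1/t\big)\in[0,+\infty].
\]
If $W_1,\ldots,W_t$ all isolate a set $\emptyset\ne C\subsetneq V$, then $W_t\cdots W_1-J$ fixes the nonzero vector $1_C-|C|u$. The probability above is therefore at least $q^t$ for $t\ge2$, and
\begin{equation}
\label{eq-qJ}
q\le e^{-\mathcal J}.
\end{equation}
This is all that we will use about $\mathcal J$.

\section{Problem formulation: The metric of large deviations}
\label{sec-metric}

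We seek exponential bounds on $\Prob(X_{i,t}\in D)$ for all Borel sets $D\subseteq\R^d$. They are expressed through the following objects.

\mypar{Log-moment generating function and its conjugate} Let
\[
\Lambda(\lambda)=\log\E\, e^{\lambda^\top Z_{1,1}},\qquad
I(x)=\sup_{\lambda\in\R^d}\{\lambda^\top x-\Lambda(\lambda)\}.
\]

\begin{assumption}
\label{ass-finite}
$\Lambda$ is finite on $\R^d$.
\end{assumption}

We use these textbook facts~\cite[Section~2.2]{DZ}. The function $\Lambda$ is convex and differentiable, with $\Lambda(0)=0$. The tilted law $\mu_\lambda(dz)=e^{\lambda^\top z-\Lambda(\lambda)}\mu(dz)$ has mean $\nabla\Lambda(\lambda)$ and finite second moments. The function $I$ is convex and nonnegative, and
\begin{equation}
\label{eq-dual}
I(y)=\lambda^\top y-\Lambda(\lambda)\qquad\text{when }y=\nabla\Lambda(\lambda).
\end{equation}

\mypar{Closed convex hull of a function} Let $g:\R^d\to[0,+\infty]$ be finite somewhere. Its epigraph is $\{(x,r)\in\R^d\times\R:r\ge g(x)\}$. The closed convex hull of this set is the epigraph of a function, denoted by $\co g$. Equivalently, $\co g$ is the supremum of the affine functions that lie below $g$~\cite[Section~B.2.5]{HUL}. The first description will serve for the lower bound and the second for the upper bound.

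\section{Main result}
\label{sec-main}

\begin{theorem}[Bajovi\'c~\cite{Bajovic}]
\label{thm-main}
Let Assumptions~\ref{ass-model} and~\ref{ass-finite} hold, let $i\in V$, and let $D\subseteq\R^d$ be a Borel set.
\begin{enumerate}
\item With $I^\star=\co\min\{I+\mathcal J,\,NI\}$,
\begin{equation}
\label{eq-UB}
\limsup_{t\to\infty}\frac1t\log\Prob(X_{i,t}\in D)\le-\inf_{x\in\overline D}I^\star(x).
\end{equation}
\item For every collection $\mathcal H$ of graphs on $V$, with $I_{i,\mathcal H}=\co\min\{|C_{i,\mathcal H}|\,I+|\log p_{\mathcal H}|,\,NI\}$,
\begin{equation}
\label{eq-LB}
\liminf_{t\to\infty}\frac1t\log\Prob(X_{i,t}\in D)\ge-\inf_{x\in D^{\mathrm o}}I_{i,\mathcal H}(x).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Explicit form]
\label{rem-explicit}
Because $\mathcal J$ enters only through~\eqref{eq-qJ}, our proof of~\eqref{eq-UB} applies word for word with $|\log q|$ in place of $\mathcal J$. The two numbers are in fact equal. This is the main result of~\cite{Consensus}, proved there for matrices whose positive entries are bounded away from zero. The appendix gives a short proof without that restriction.
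\end{remark}

\begin{remark}[Matching bounds]
Suppose that $C=\{i\}$ attains the maximum defining $q$, and let $\mathcal H$ consist of the graphs in which $i$ has no neighbor. Then~\eqref{eq-LB} matches the explicit form of~\eqref{eq-UB}. We thus recover the large deviations principle of~\cite{Bajovic} for such nodes, with rate function $\co\min\{I+|\log q|,NI\}$, without appeal to~\cite{Consensus}.
\end{remark}

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof}

For both bounds we read time backwards. Define vectors $v_k\in\Delta$ and sums $S_t\in\R^d$ by
\[
v_0=e_i,\qquad v_k=W_kv_{k-1},\qquad S_t=\sum_{k=1}^t\sum_{j\in V}v_k(j)\,Z_{j,k}.
\]
By symmetry, the $i$-th row of $W_t\cdots W_s$ is $(W_s\cdots W_te_i)^\top$. Relabeling time $s$ as $t+1-s$ in~\eqref{eq-state} therefore shows that $X_{i,t}$ has the same law as $S_t/t$.

\subsection{Proof of the upper bound~\eqref{eq-UB}}

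Put $f(\lambda)=\max\{N\Lambda(\lambda/N),\,\Lambda(\lambda)-\mathcal J\}$.

\begin{lemma}
\label{lem-moment}
For every $\lambda\in\R^d$ and $b>f(\lambda)$, there is $K<\infty$ such that $\E\,e^{\lambda^\top S_t}\le e^{K+tb}$ for all $t$.
\end{lemma}

\begin{proof}
For $v\in\Delta$, let $F(v)=\sum_j\Lambda(v(j)\lambda)$. Conditioning on the matrices gives $\E\,e^{\lambda^\top S_t}=\E\exp\sum_{k=1}^tF(v_k)$. Since $\Lambda$ is convex and $\Lambda(0)=0$,
\begin{equation}
\label{eq-F}
F(v)\le\sum_jv(j)\Lambda(\lambda)=\Lambda(\lambda),\qquad\text{while}\qquad F(u)=N\Lambda(\lambda/N).
\end{equation}

Any realization $W$ of $W_1$ is doubly stochastic, so expanding the squares verifies that
\begin{equation}
\label{eq-delta}
\delta(W,v):=\|v\|^2-\|Wv\|^2=\sum_{j,l}W_{jl}\big(v(l)-(Wv)(j)\big)^2\ge0.
\end{equation}
Suppose that $\delta(W,v)=0$. As $W_{jj}>0$, the terms with $l=j$ force $Wv=v$. The other terms then give $W_{jl}=0$ whenever $v(j)\ne v(l)$, so $W$ isolates $\{j:v(j)=v(1)\}$. Hence
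\begin{equation}
\label{eq-stall}
\Prob\big(\delta(W_1,v)=0\big)\le q\qquad\text{for every nonconstant }v.
\end{equation}

For $K=1,2,\ldots$, define
\[
h_K(v)=\E\exp\big(F(W_1v)-K\delta(W_1,v)\big),\qquad v\in\Delta.
\]
By bounded convergence, each $h_K$ is continuous and, as $K\to\infty$,
\[
h_K(v)\ \downarrow\ e^{F(v)}\,\Prob\big(\delta(W_1,v)=0\big)\ \le\ e^{f(\lambda)}.
\]
The last inequality follows from~\eqref{eq-F} if $v=u$, and from~\eqref{eq-F}, \eqref{eq-stall} and~\eqref{eq-qJ} if $v\ne u$. The relatively open sets $\{h_K<e^b\}$ thus increase and cover the compact set $\Delta$, so one of them is all of $\Delta$. Fix that $K$ and let
\[
M_t=\exp\sum_{k=1}^t\big(F(v_k)-K\delta(W_k,v_{k-1})\big),\qquad M_0=1.
\]
Since $W_t$ is independent of the earlier matrices, $\E M_t=\E[M_{t-1}h_K(v_{t-1})]\le e^b\,\E M_{t-1}$. The terms $\delta(W_k,v_{k-1})$ telescope to $\|v_0\|^2-\|v_t\|^2\le1$. Therefore $\E\,e^{\lambda^\top S_t}\le e^K\,\E M_t\le e^{K+tb}$.
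\end{proof}

Now fix a real number $c<\inf_{\overline D}I^\star$, and consider the open sets $U_\lambda=\{x:\lambda^\top x-f(\lambda)>c\}$. Markov's inequality and Lemma~\ref{lem-moment} give
\[
\limsup_{t\to\infty}\frac1t\log\Prob(S_t/t\in U_\lambda)\le-c.
\]
By the union bound, it suffices to cover $\overline D$ with finitely many $U_\lambda$.

Suppose that an affine function $\lambda^\top x-\beta$ lies below both $NI$ and $I+\mathcal J$. Compare it with the first at $x=\nabla\Lambda(\lambda/N)$ and with the second at $x=\nabla\Lambda(\lambda)$. By~\eqref{eq-dual}, this gives $\beta\ge f(\lambda)$. Hence $I^\star(x)\le\sup_\lambda\{\lambda^\top x-f(\lambda)\}$, and the sets $U_\lambda$ cover $\overline D$. The $2d$ sets $U_{\pm e_1},\ldots,U_{\pm e_d}$ leave only a compact part of $\overline D$ uncovered, so a finite subcover exists. Letting $c$ increase to $\inf_{\overline D}I^\star$ proves~\eqref{eq-UB}.\qed

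\subsection{Proof of the lower bound~\eqref{eq-LB}}

A point at which $I$ is finite need not be the mean of a tilted law. The next lemma replaces it by a nearby point that is.

\begin{lemma}
\label{lem-prox}
If $I(y)<\infty$ and $\epsilon>0$, there is a point $y'=\nabla\Lambda(\lambda)$ with $I(y')\le I(y)$ and $\|y'-y\|^2\le\epsilon I(y)$.
\end{lemma}

\begin{proof}
The function $\lambda^\top y-\Lambda(\lambda)-\frac\epsilon2\|\lambda\|^2$ is at most $I(y)-\frac\epsilon2\|\lambda\|^2$, so it has a maximizer $\lambda$. There $y':=\nabla\Lambda(\lambda)=y-\epsilon\lambda$. By~\eqref{eq-dual},
\[
0\le I(y')=\lambda^\top y-\Lambda(\lambda)-\epsilon\|\lambda\|^2\le I(y)-\|y'-y\|^2/\epsilon.\qedhere
\]
\end{proof}

We may assume that $p_{\mathcal H}>0$. Otherwise $I_{i,\mathcal H}=\co(NI)$, and the collection of all graphs gives the same function. Write $C=C_{i,\mathcal H}$ and $a=|\log p_{\mathcal H}|$. Fix a real number $c>\inf_{D^{\mathrm o}}I_{i,\mathcal H}$; if there is none,~\eqref{eq-LB} is trivial.

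The open set $D^{\mathrm o}\times(-\infty,c)$ meets the closed convex hull of the epigraphs of $|C|I+a$ and $NI$, so it meets their convex hull. Both epigraphs are convex and nonempty, so it meets a segment from one to the other. That is, there are $\alpha\in[0,1]$ and points $y,z$ at which $I$ is finite such that
\begin{equation}
\label{eq-chord}
x:=\alpha y+(1-\alpha)z\in D^{\mathrm o},\qquad
r:=\alpha\big(|C|I(y)+a\big)+(1-\alpha)NI(z)<c.
\end{equation}
By Lemma~\ref{lem-prox}, we can keep~\eqref{eq-chord} while arranging that $y=\nabla\Lambda(\lambda)$ and $z=\nabla\Lambda(\eta)$ for some $\lambda,\eta\in\R^d$.

Let $m=\lfloor\alpha t\rfloor$ and $A=\{G_1,\ldots,G_m\in\mathcal H\}$, so that $\Prob(A)=e^{-ma}$. Define $d\mathbb Q_t=1_A\,e^{R_t}\,d\Prob$, where
\[
R_t=ma+\sum_{k=1}^m\sum_{j\in C}\big(\lambda^\top Z_{j,k}-\Lambda(\lambda)\big)
+\sum_{k=m+1}^t\sum_{j\in V}\big(\eta^\top Z_{j,k}-\Lambda(\eta)\big).
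\]
The density is a product of independent factors of mean one, so $\mathbb Q_t$ is a probability measure. Under $\mathbb Q_t$, the matrices are conditioned on $A$, and the observations remain independent of each other and of the matrices. Those in the first double sum have law $\mu_\lambda$, and those in the second have law $\mu_\eta$.

On $A$, the vectors $v_1,\ldots,v_m$ are supported in $C$. Given the matrices, the $k$-th term $\sum_jv_k(j)Z_{j,k}$ of $S_t$ is therefore a convex combination of observations of mean $y$ if $k\le m$, and of mean $z$ if $k>m$. These terms are conditionally independent, and their variances are bounded by a constant that depends only on $\mu_\lambda$ and $\mu_\eta$. Hence
\[
\E_{\mathbb Q_t}\|S_t-my-(t-m)z\|^2=O(t).
\]
Likewise, $R_t$ has variance $O(t)$ under $\mathbb Q_t$, and by~\eqref{eq-dual} its mean is $m(|C|I(y)+a)+(t-m)NI(z)$. By Chebyshev's inequality, $(S_t/t,R_t/t)\to(x,r)$ in $\mathbb Q_t$-probability. In view of~\eqref{eq-chord}, the event $B_t=\{S_t/t\in D,\ R_t\le tc\}$ satisfies $\mathbb Q_t(B_t)\to1$. The density of $\mathbb Q_t$ is at most $e^{tc}$ on $B_t$, so
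\[
\Prob(X_{i,t}\in D)\ge\Prob(B_t)\ge e^{-tc}\,\mathbb Q_t(B_t)=e^{-tc}(1-o(1)).
\]
Letting $c$ decrease to $\inf_{D^{\mathrm o}}I_{i,\mathcal H}$ proves~\eqref{eq-LB}, and with it Theorem~\ref{thm-main}.\qed

\section{Conclusion}
\label{sec-concl}

Both envelope bounds of~\cite{Bajovic} can be proved without following the network on its way to consensus. The affine functions below $I^\star$ give Chernoff bounds, which can be checked on one averaging step. The chords that generate $I_{i,\mathcal H}$ give changes of measure, which work for all weights that keep the component isolated. In both directions, the only network quantity needed is the probability that a set of nodes is isolated in a single time slot.

\appendix[The value of the rate of consensus]

We prove the identity $\mathcal J=|\log q|$ from Remark~\ref{rem-explicit}. The case $N=1$ is trivial, so let $N\ge2$ and fix $\rho>q$. Relations~\eqref{eq-delta} and~\eqref{eq-stall} hold for vectors in all of $\R^N$. Hence, on the unit sphere of $u^\perp$, the continuous functions $v\mapsto\E\|W_1v\|^K$ decrease, as $K\to\infty$, to a limit that is at most $q$. By compactness, as in Lemma~\ref{lem-moment}, some $K$ satisfies $\E\|W_1v\|^K\le\rho\|v\|^K$ for all $v\in u^\perp$. The matrices preserve $u^\perp$, so
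\[
\E\|W_t\cdots W_1v\|^K\le\rho^t\|v\|^K,\qquad v\in u^\perp.
\]
The columns of $W_t\cdots W_1-J$ are $W_t\cdots W_1(e_j-u)$, where $e_j-u\in u^\perp$ has norm at most one. If the matrix has norm above $1/t$, some column has norm above $1/(t\sqrt N)$. Markov's inequality gives
\[
\Prob\big(\|W_t\cdots W_1-J\|>1/t\big)\le N(t\sqrt N)^K\rho^t.
\]
Thus $e^{-\mathcal J}\le\rho$ for every $\rho>q$, and equality holds in~\eqref{eq-qJ}.\qed

\end{document}
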